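\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hu}{\hat u}

\begin{document}

\title{A short proof of a-priori bounds for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53}

\begin{abstract}
We give an elementary proof of Liu's a-priori $H^s$ bound for the
Korteweg-de Vries equation on the line, in the range $s\geq-1$. For $s<0$
it consists of one contraction in $L^2$ and the conservation of the $L^2$
norm for the Gardner equation. For $s\geq0$ it consists of one cubic
correction to the energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns real solutions of the Korteweg-de Vries (KdV) equation
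on the line,
\begin{equation}\label{kdv}
u_t+u_{xxx}=6uu_x,\qquad u(0)=u_0 .
\end{equation}
The substitution $v=-3u$ gives the form $v_t+v_{xxx}+(v^2)_x=0$ used in
\cite{Liu}. If $u$ is a solution, so is
$u^\lambda(t,x)=\lambda^2u(\lambda^3t,\lambda x)$.

Local well-posedness in $H^s$ is due to Kenig, Ponce and Vega \cite{KPV}
for $s>-\frac34$, and to Christ, Colliander and Tao \cite{CCT} for
$s=-\frac34$; see also \cite{CKSTT,Guo,Kishi}. Below this exponent the
solution map is not uniformly continuous \cite{CCT}. Liu \cite{Liu}
nevertheless obtained local in time $H^s$ bounds for $s\geq-\frac45$, using
short-time function spaces, modified energies and local energy decay.

Stronger bounds have since come from integrability. Buckmaster and Koch
\cite{BK} treated $s=-1$ through the stability of the mKdV kink. Koch and
Tataru \cite{KT} built conserved energies for all $s\geq-1$ from the
transmission coefficient, and Killip and Vi\c{s}an \cite{KV} proved
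well-posedness in $H^{-1}$. The simplest proof of a-priori bounds that we
know is that of Killip, Vi\c{s}an and Zhang \cite{KVZ}, which covers
$-1\leq s<1$. They expand the logarithm of a perturbation determinant in a
series of traces, control it by Hilbert--Schmidt estimates, prove its
conservation by a telescoping operator identity, and conclude by a
continuity argument.

Our purpose is to give a simpler proof of the following statement. For
$s\geq-\frac45$ it contains the main theorem of \cite{Liu}.

\begin{theorem}[A-priori bound]\label{main}
Let $s\geq-1$ and $M>0$. There are $T,C>0$, depending only on $s$ and $M$,
such that every $u_0\in H^{-\frac34}$ with $\|u_0\|_{H^s}<M$ gives rise to
a solution $u\in C([0,T],H^{-\frac34})$ of \eqref{kdv} with
\begin{equation}\label{bound}
\sup_{0\leq t\leq T}\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s}.
\end{equation}
If $s<0$, the same $C$ works for every $T$.
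\end{theorem}

The idea for $s<0$ is to write $u=w_x+\kappa w+w^2$, where $w$ solves the
Gardner equation and therefore has constant $L^2$ norm. We solve for $w$ at
time zero only. At later times we only need to bound $u$ in terms of $w$,
which is the triangle inequality. This dispenses with the determinant, the
series, the trace identities and the continuity argument.

The ingredients are not new. The transform is Gardner's \cite{MGK}. Lifting
the data through a map of Miura type and evolving the modified equation is
the strategy of \cite{CCT,KPST,BK}. The closest work is that of Klaus, Koch
and Liu \cite{KKL}, who study this same map in their well-posedness theory
for the KdV hierarchy. They identify $\|w\|_{L^2}^2$ with a renormalized
logarithm of the transmission coefficient, so our conserved quantity is, up
to normalization, the one in \cite{KT,KVZ}. The passage from $H^{-1}$ to
$H^s$ by integration in $\kappa$ is taken from \cite{KVZ}. For $s\geq0$ we
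use the first correction term of the I-method \cite{CKSTT}, which also
appears in \cite{Liu}, and estimate the error by Hilbert's inequality. What
we contribute is the short route through these ideas.

All functions of $x$ are real valued. We use the unitary Fourier transform,
and write $\jb\xi=(1+\xi^2)^{1/2}$, $\|f\|=\|f\|_{L^2}$ and
$\|f\|_{H^s}=\|\jb\xi^s\hat f\|$. A solution is called \emph{smooth} if it
is $C^1$ in time with values in $H^\infty=\bigcap_kH^k$. We quote two
existence results.
\begin{itemize}
\item[(A)] (Kato \cite{Kato}.) Let $P$ be a real polynomial. For data in
$H^\infty$, the equation $w_t+w_{xxx}=P(w)w_x$ has a unique local smooth
solution, which continues as long as its $H^2$ norm stays bounded. For
\eqref{kdv} this solution is global.
\item[(B)] (\cite[Theorem 1.1]{Guo}; see also \cite{CCT,Kishi}.) For each
$K$ there is $\tau>0$ such that \eqref{kdv} has a Lipschitz solution map
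from $\{\|u_0\|_{H^{-3/4}}\leq K\}$ to $C([0,\tau],H^{-\frac34})$. On
$H^\infty$ data it gives the smooth solution.
\end{itemize}
As in \cite{Liu}, the $H^{-\frac34}$ theory serves only to supply the rough
solution named in the theorem. It plays no part in the a-priori estimates,
which are the following two propositions.

\begin{prop}\label{negative}
Let $-1\leq s<0$. A smooth solution of \eqref{kdv} with
$\|u_0\|_{H^{-1}}\leq\frac14$ satisfies
\[\|u(t)\|_{H^s}\leq3\|u_0\|_{H^s},\qquad t\geq0.\]
\end{prop}

\begin{prop}\label{positive}
Let $s\geq0$. There is $\epsilon=\epsilon(s)>0$ such that a smooth solution
of \eqref{kdv} with $\|u_0\|_{H^s}\leq\epsilon$ satisfies
\[\|u(t)\|_{H^s}\leq3\|u_0\|_{H^s},\qquad 0\leq t\leq1.\]
\end{prop}

Section~\ref{sec2} proves Proposition~\ref{negative}, which includes the
whole range below $H^{-\frac34}$. Section~\ref{sec3} is independent of it
and proves Proposition~\ref{positive}. First we deduce the theorem.

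\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $u_0\in H^\infty$. For $0<\lambda\leq1$ we have
\[\|\lambda^2f(\lambda\,\cdot)\|_{H^s}^2
=\lambda^3\int\jb{\lambda\xi}^{2s}|\hat f(\xi)|^2\,d\xi,
\qquad \lambda\jb\xi\leq\jb{\lambda\xi}\leq\jb\xi .\]
So scaling multiplies the $H^s$ norm by a factor between
$\lambda^{\frac32}$ and $\lambda^{\frac32+s}$, and both are at most
$\lambda^{\frac12}$. Put $\epsilon=\frac14$ if $s<0$, take $\epsilon$ from
Proposition~\ref{positive} otherwise, and let
$\lambda=\min(1,\epsilon^2M^{-2})$. Then one of the propositions applies to
$u^\lambda$. Scaling back gives \eqref{bound} with $C=3\lambda^{-|s|}$ and
$T=\lambda^3$, and with any $T$ if $s<0$.

For general $u_0$, let $u_n$ be the smooth solution with
$\hu_n(0)=\mathbf 1_{[-n,n]}\hu_0$. By the smooth case with exponent
$-\frac34$, there is $K$ such that $\|u_n(t)\|_{H^{-3/4}}\leq K$ for all
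$n$ and all $t\geq0$. Applying (B) on successive intervals of length
$\tau$, we see that $u_n$ converges in $H^{-\frac34}$, uniformly on bounded
time intervals. On each interval $[t_0,t_0+\tau]$ the limit $u$ is the
solution given by (B) with data $u(t_0)$, and $u(0)=u_0$. By Fatou's lemma,
\[\|u(t)\|_{H^s}\leq\liminf_{n\to\infty}\|u_n(t)\|_{H^s}
\leq C\|u_0\|_{H^s},\qquad 0\leq t\leq T.\qedhere\]
\end{proof}

\section{Gardner transform}\label{sec2}

Fix $\kappa\geq1$. We recall Gardner's identity.

\begin{lemma}\label{gardnerlemma}
If $w$ is a smooth solution of
\begin{equation}\label{gardner}
w_t+w_{xxx}=6(\kappa w+w^2)w_x,
\end{equation}
then $\|w(t)\|$ is constant and $u=w_x+\kappa w+w^2$ solves the KdV
equation.
\end{lemma}

\begin{proof}
Multiplying \eqref{gardner} by $w$ and integrating gives the first claim.
For the second, put $p=\kappa w+w^2$ and $L=\partial_x+\kappa+2w$. Then
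\[Lw_t=u_t,\qquad Lw_{xxx}=u_{xxx}-6w_xw_{xx},\qquad
L(pw_x)=pu_x+p_xw_x.\]
Since $w_{xx}+p_x=u_x$ and $w_x+p=u$, we obtain
\[0=L(w_t+w_{xxx}-6pw_x)=u_t+u_{xxx}-6uu_x.\qedhere\]
\end{proof}

Let $R=(\kappa+\partial_x)^{-1}$, so that the relation
$u=w_x+\kappa w+w^2$ reads
\begin{equation}\label{fixed}
w=Ru-R(w^2).
\end{equation}
The operator $R$ has symbol $(\kappa+i\xi)^{-1}$ and convolution kernel
$e^{-\kappa x}\mathbf 1_{x>0}$. Hence
\begin{equation}\label{R}
\|Rf\|_{H^{k+1}}\leq\|f\|_{H^k},\qquad
\|R(fg)\|\leq\tfrac1{\sqrt2}\|fg\|_{L^1}\leq\tfrac1{\sqrt2}\|f\|\,\|g\|.
\end{equation}

\begin{lemma}\label{regularity}
If $u\in H^\infty$ and $w\in L^2$ satisfy \eqref{fixed}, then
$w\in H^\infty$, and $\|w\|_{H^2}$ is bounded in terms of $\|w\|$ and
$\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
The form of the kernel gives $\|w\|_{L^\infty}\leq\|u\|+\|w\|^2$, which
bounds $w^2$ in $L^2$. Now apply
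$\|w\|_{H^{k+1}}\leq\|u\|_{H^k}+\|w^2\|_{H^k}$ for $k=0,1,2,\dots$, using
that $H^k$ is an algebra for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{negative}]
Let $\delta=\|Ru_0\|\leq\|u_0\|_{H^{-1}}\leq\frac14$. By \eqref{R}, the map
$w\mapsto Ru_0-R(w^2)$ sends the ball $\|w\|\leq2\delta$ to itself, with
Lipschitz constant at most $4\delta/\sqrt2<1$. Its fixed point $w_0$ lies
in $H^\infty$ by Lemma~\ref{regularity}.

Let $w$ be the smooth solution of \eqref{gardner} with data $w_0$. By
Lemma~\ref{gardnerlemma} and uniqueness for KdV, both \eqref{fixed} and the
bound $\|w(t)\|\leq2\delta$ hold as long as $w$ exists. By
Lemma~\ref{regularity} and (A), it then exists for all $t\geq0$. Therefore
\[\|Ru(t)\|\leq\|w(t)\|+\|w(t)\|^2\leq2\delta+4\delta^2\leq3\delta
=3\|Ru_0\|.\]
Writing $\kappa^2=1+\mu$, we have proved that for every $\mu\geq0$
\begin{equation}\label{family}
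\int\frac{|\hu(t,\xi)|^2}{\mu+\jb\xi^2}\,d\xi
\leq9\int\frac{|\hu_0(\xi)|^2}{\mu+\jb\xi^2}\,d\xi .
\end{equation}
For $s=-1$ take $\mu=0$. For $-1<s<0$ integrate \eqref{family} against
$\mu^s\,d\mu$, using
\[\int_0^\infty\frac{\mu^s\,d\mu}{\mu+\jb\xi^2}=c_s\jb\xi^{2s},\qquad
c_s=\int_0^\infty\frac{\mu^s\,d\mu}{\mu+1}\in(0,\infty).\qedhere\]
\end{proof}

\section{Modified energy}\label{sec3}

In this section $s\geq0$, and implicit constants depend only on $s$. Let
$\Gamma$ be the plane $\xi_1+\xi_2+\xi_3=0$ with measure $d\xi_1d\xi_2$.
Put $g(\xi)=\xi(\jb\xi^{2s}-1)$ and
\[\sigma=\frac{g(\xi_1)+g(\xi_2)+g(\xi_3)}{3\xi_1\xi_2\xi_3},\qquad
B(f_1,f_2,f_3)=\frac2{\sqrt{2\pi}}\int_\Gamma\sigma\,
\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).\]
The form $B$ is symmetric, and it is real because $\sigma$ is real and
even.

\begin{lemma}\label{Bbounds}
For $f_1,f_2,f_3,u\in H^\infty$ we have
\[|B(f_1,f_2,f_3)|\lesssim\prod_{j=1}^3\|f_j\|_{H^s},\qquad
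|B(u,u,(u^2)_x)|\lesssim\|u\|_{H^s}^4.\]
\end{lemma}

\begin{proof}
Let $N=\max_j|\xi_j|$. To bound $\sigma$ we may assume
$N=|\xi_1|\geq|\xi_2|\geq|\xi_3|$, so that $|\xi_2|\geq N/2$. The function
$g$ is odd, and for $|\xi|\leq N$ we have
$|g'(\xi)|\lesssim\xi^2\jb\xi^{2s-2}\leq N^2\jb N^{2s-2}$. By the mean
value theorem,
\[|g(\xi_1)+g(\xi_2)|+|g(\xi_3)|\lesssim|\xi_3|N^2\jb N^{2s-2}.\]
Consequently, for any ordering of the frequencies,
\[|\sigma|\lesssim\jb N^{2s-2}
\lesssim\jb N^{-2}\jb{\xi_1}^s\jb{\xi_2}^s\jb{\xi_3}^s.\]
With $F_j=\jb\xi^s|\hat f_j|$, Cauchy--Schwarz now gives
\[|B(f_1,f_2,f_3)|\lesssim\|F_1\|\,\|F_2\|\int\jb\xi^{-2}F_3(\xi)\,d\xi
\lesssim\|F_1\|\,\|F_2\|\,\|F_3\|.\]

Next let $U=\jb\xi^s|\hu|$. Since
$\jb{\xi+\eta}^s\lesssim\jb\xi^s\jb\eta^s$, we have
$\jb\xi^s|\widehat{u^2}(\xi)|\lesssim(U*U)(\xi)\leq\|U\|^2$. Also
$|\xi_3|\jb N^{-2}\leq2/(|\xi_1|+|\xi_2|)$. Hence
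\[|B(u,u,(u^2)_x)|\lesssim\|U\|^2
\iint\frac{U(\xi_1)U(\xi_2)}{|\xi_1|+|\xi_2|}\,d\xi_1d\xi_2
\lesssim\|U\|^4.\]
The last step uses, in each quadrant, Hilbert's inequality
\cite[Chapter IX]{HLP}: the kernel $(x+y)^{-1}$ defines a bounded operator
on $L^2(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
The equation reads $\hu_t=i\xi^3\hu+3i\xi\widehat{u^2}$, and its linear
part preserves the $H^s$ norm. Write
$\Pi=\hu(\xi_1)\hu(\xi_2)\hu(\xi_3)$. Symmetrizing on $\Gamma$, we get
\[\frac d{dt}\|u\|_{H^s}^2
=-\frac{6i}{\sqrt{2\pi}}\int_\Gamma\xi_1\jb{\xi_1}^{2s}\,\Pi
=-\frac{2i}{\sqrt{2\pi}}\int_\Gamma\sum_{j=1}^3g(\xi_j)\,\Pi.\]
Since $\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3$ on $\Gamma$, we also have
\[\frac d{dt}B(u,u,u)
=\frac{2i}{\sqrt{2\pi}}\int_\Gamma\sum_{j=1}^3g(\xi_j)\,\Pi
+9B(u,u,(u^2)_x).\]
Add these identities, integrate in time and apply Lemma~\ref{Bbounds}. The
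continuous function $X(t)=\sup_{0\leq t'\leq t}\|u(t')\|_{H^s}$ then
satisfies
\[X(t)^2\leq X(0)^2+C_s\big(X(t)^3+X(t)^4\big),\qquad0\leq t\leq1.\]
Choose $\epsilon$ with $C_s(3\epsilon+9\epsilon^2)\leq\frac12$. If
$X(0)=0$, then $u=0$ by uniqueness. If $0<X(0)\leq\epsilon$, then
$X(t)\leq3X(0)$ implies $X(t)^2\leq2X(0)^2$. By continuity, $X$ never
reaches $3X(0)$ on $[0,1]$.
\end{proof}

\end{document}
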